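# A short proof of the existence theorem for singular quadratic quasilinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arcoya, Carmona, Leonori, Martínez-Aparicio, Orsina and Petitta proved an existence theorem for $-\operatorname{div}(M(x,u)\nabla u)+g(x,u)|\nabla u|^2=f$ with $g$ singular at $u=0$. They deduced that $\gamma<2$ is the exact range of solvability when $g=u^{-\gamma}$. Their proof rests on a pointwise lower bound, obtained from a Keller–Osserman estimate. We prove the same theorem without any pointwise bound. One test function gives a weighted energy estimate, and Fatou's lemma then identifies the limit of the approximate solutions. Nonexistence follows from Poincaré's inequality.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be bounded and open. Consider
$$
-\operatorname{div}(M(x,u)\nabla u)+g(x,u)|\nabla u|^2=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}
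$$
Here $g:\Omega\times(0,\infty)\to[0,\infty)$ and $M:\Omega\times\mathbb R\to\mathbb R^{N\times N}$ are Carathéodory functions, and for some $0<\alpha\le\beta$,
$$
M(x,s)\xi\cdot\xi\ge\alpha|\xi|^2,\qquad |M(x,s)\xi|\le\beta|\xi| .
$$

We use the definitions of [1]. A *solution* is a function $u\in W^{1,1}_0(\Omega)$ such that $u>0$ a.e., $g(x,u)|\nabla u|^2\in L^1(\Omega)$, and the equation holds in distributions. It has *finite energy* if $u\in H^1_0(\Omega)$. In that case, by density, all test functions in $H^1_0(\Omega)\cap L^\infty(\Omega)$ are allowed.

The hypotheses for existence are the following.

**(H)** $g(x,s)\le h(s)$, where $h:(0,\infty)\to[0,\infty)$ is continuous, nonincreasing near $0$, and $\int_0^1\sqrt h<\infty$.

**(F)** $\operatorname{ess\,inf}_\omega f>0$ for every $\omega\Subset\Omega$.

Nothing is assumed about $h$ at infinity. The main theorem of [1] is:

**Theorem A** ([1, Theorem 1.1]). *Assume (H), (F) and $f\in L^{2N/(N+2)}(\Omega)$. Then (1) has a finite energy solution $u$, and $u\,g(x,u)|\nabla u|^2\in L^1(\Omega)$.*

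The integrability of $\sqrt h$ is sharp.

**Theorem B.** *Suppose that $g(x,s)\ge h(s)\ge0$, with $h$ continuous on $(0,\infty)$ and $\int_0^1\sqrt h=\infty$. Then (1) has no solution, whatever $f$ is.*

**Corollary C.** *Let $\gamma>0$ and $0\le f\in L^{2N/(N+2)}(\Omega)$.*

1. *If (F) holds, the Dirichlet problem for $-\Delta u+|\nabla u|^2/u^\gamma=f$ has a finite energy solution if and only if $\gamma<2$.*
2. *Let $\gamma\ge2$, and let $0\le u_n\in H^1_0(\Omega)$ solve $-\Delta u_n+|\nabla u_n|^2/(u_n+\frac1n)^\gamma=f$. Then $u_n\to0$ in $H^1_0(\Omega)$, and $|\nabla u_n|^2/(u_n+\frac1n)^\gamma\to f$ weakly-$*$ as measures.*

These two statements contain Theorems 1.4 and 1.5 of [1]. The eigenvalue condition, the limit conditions on $h$, and the smallness of $f$ for $\gamma=2$ assumed there are not needed.

### Previous results

The nonsingular problem is classical [3, 9]. For $g=s^{-\gamma}$ with $\gamma\le1$, existence is due to Arcoya, Martínez-Aparicio and their coauthors (see [2] and the references in [1]) and to Boccardo [4]. The only proof of Theorem A in its full range that I know is the one in [1]. It has four parts.

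1. Hölder regularity and the strong maximum principle make the approximate solutions continuous and positive.
2. A change of unknown turns them into subsolutions of a semilinear equation. Its nonlinearity is shown to satisfy a monotonicity condition and the Keller–Osserman condition.
3. A local $L^\infty$ estimate of Leoni [10] gives a uniform local lower bound. It uses a special cut-off lemma [11] and Stampacchia's iteration.
4. Strong convergence of truncations and equi-integrability of the gradient term allow passage to the limit.

### What is new

The new ingredient is Lemma 1. It replaces parts 1–3 by one test function and the inequality $2\sqrt{ab}\le a+b$. The test function compares the approximate solution with a barrier $w$ that only has to satisfy the *first-order* inequality $h(w)|\nabla w|^2\le cf$. Compactly supported barriers exist because $\sqrt h$ is integrable at $0$.

The resulting integral estimate is enough to replace part 4 by Fatou's lemma. Section 2 is the entire proof of Theorem A. Besides basic facts on Lebesgue and Sobolev spaces, it uses only the Lax–Milgram lemma and Schauder's fixed point theorem.

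The other devices are known, and are proved here in the form needed. Almost everywhere convergence of gradients follows Boccardo and Murat [8]. The use of Fatou's lemma with exponential test functions follows [4, 9]. The Poincaré argument in Section 3 is the one used in [7, Remark 1.3] for a singularity at a positive level. Nonexistence was studied further in [12, 14], and I claim no priority for the statement of Theorem B.

Section 4 is not needed for the results above. It shows that the method also gives the theorem of [1] for $L^1$ data, and the local lower bound itself. The non-divergence variant and the large solutions discussed in [1] are not treated here.

**Notation.** We write $T_k(s)=\max(-k,\min(s,k))$. Integrals without a domain are over $\Omega$. We use the fact that a sequence which is bounded in $L^p$, $1<p<\infty$, and converges a.e. also converges weakly in $L^p$.

## 2. Proof of Theorem A

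Dividing the equation by $\alpha$, we assume $\alpha=1$. Replacing $h(s)$ by $h(s)+N/s$ preserves (H), so we also assume $h(s)\ge N/s$. Fix $\delta\in(0,1]$ such that $h$ is nonincreasing on $(0,\delta]$. Define the increasing functions
$$
\Phi(s)=\int_0^s\sqrt{h(t)}\,dt,\qquad Y(s)=\exp\int_1^s h(t)\,dt,\qquad Y(0)=0 .
$$
For $0<s\le\delta$ we have $Y(s)\le s^N$, and so
$$
Y'(s)=h(s)Y(s)\le s^2h(s)\le\Phi(s)^2 .
$$
Hence $Y\in C^1([0,\infty))$. Also $\Phi^{-1}\in C^1([0,\Phi(\delta)])$, because $1/\sqrt{h(s)}\to0$ as $s\to0$.

### Step 1. Approximation

Let $f_n=\min(f,n)$, and define the bounded Carathéodory function
$$
B_n(x,s,\xi)=\min\big\{g(x,s^++\tfrac1n)|\xi|^2,\ nT_1(s^+)\big\}.
$$
For $z\in H^1_0(\Omega)$, let $Sz\in H^1_0(\Omega)$ solve the linear equation
$$
-\operatorname{div}(M(x,z)\nabla Sz)=f_n-B_n(x,z,\nabla z).
$$
The right sides are bounded in $L^\infty$, hence precompact in $H^{-1}$. Solutions of such linear equations converge in $H^1_0$ when the coefficients converge a.e. and the right sides converge in $H^{-1}$. With Rellich's theorem, this shows that $S$ is continuous and compact, with bounded range. By Schauder's theorem it has a fixed point $u_n$.

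Writing $A_n=M(x,u_n)$ and $b_n=B_n(x,u_n,\nabla u_n)$, we have
$$
\int A_n\nabla u_n\cdot\nabla\varphi+\int b_n\varphi=\int f_n\varphi\qquad\text{for all }\varphi\in H^1_0(\Omega). \tag{2}
$$
Since $b_n=0$ where $u_n\le0$, the choice $\varphi=\min(u_n,0)$ gives $u_n\ge0$. Put $v_n=u_n+\frac1n$. Then
$$
v_n\ge\tfrac1n,\qquad 0\le b_n\le h(v_n)|\nabla u_n|^2 . \tag{3}
$$
The choice $\varphi=T_k(u_n)$ gives
$$
\int|\nabla T_k(u_n)|^2\le k\|f\|_1,\qquad \int b_n\le\|f\|_1, \tag{4}
$$
where for the second bound we divide by $k$ and let $k\to0$. The choice $\varphi=u_n$ and Sobolev's inequality give
$$
\int|\nabla u_n|^2+\int u_nb_n\le C. \tag{5}
$$
Along a subsequence, $u_n\to u\ge0$ weakly in $H^1_0(\Omega)$ and a.e. Hence $A_n\to A:=M(x,u)$ a.e.

Let $z_n=u_n-u$ and $\sigma>0$. We have $T_\sigma(z_n)\rightharpoonup0$ in $H^1_0$ and $A_n\nabla u\to A\nabla u$ in $L^2$. Testing with $T_\sigma(z_n)$ therefore gives
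$$
\int|\nabla T_\sigma(z_n)|^2\le 2\sigma\|f\|_1-\int A_n\nabla u\cdot\nabla T_\sigma(z_n)=2\sigma\|f\|_1+o(1). \tag{6}
$$
Since $|\{|z_n|\ge\sigma\}|\to0$, it follows that $\limsup_n|\{|\nabla z_n|>\varepsilon\}|\le2\sigma\|f\|_1/\varepsilon^2$ for every $\varepsilon>0$. As $\sigma$ is arbitrary, $\nabla z_n\to0$ in measure. Along a further subsequence,
$$
v_n\to u,\qquad \nabla u_n\to\nabla u\qquad\text{a.e. in }\Omega. \tag{7}
$$

### Step 2. The weighted estimate

**Lemma 1.** *Let $0<m\le1$, and let $\eta$ be Lipschitz with compact support in $\Omega$. Suppose that*
$$
0\le\eta\le\Phi(\delta),\qquad 2\beta|\nabla\eta|\le\sqrt m,\qquad f\ge m\ \text{ a.e. on }\operatorname{supp}\eta .
$$
*Put $w=\Phi^{-1}(\eta)$ and $D=\{v_n<w\}$. Then*
$$
\int_D\frac{Y(w)^2}{Y(v_n)^2}\,\big(m+h(v_n)|\nabla u_n|^2\big)\le 2m|D| . \tag{8}
$$

*Proof.* Put
$$
E=\frac{Y(w)^2}{Y(T_\delta(v_n))^2},\qquad Q=h(v_n)|\nabla u_n|^2 .
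$$
Since $v_n\ge1/n$, we have $E\in H^1_0(\Omega)\cap L^\infty(\Omega)$. Since $w\le\delta$, we have $\{E>1\}=D$, and $Q$ is integrable on $D$.

On $D$ we have $\sqrt{h(w)}\,\nabla w=\nabla\eta$, so
$$
\nabla E=2E\big(\sqrt{h(w)}\,\nabla\eta-h(v_n)\nabla u_n\big).
$$
Moreover $h(w)\le h(v_n)$ on $D$. Hence, on $D$,
$$
A_n\nabla u_n\cdot\nabla E\le E\big(2\beta|\nabla\eta|\sqrt Q-2Q\big)\le E\big(\sqrt{mQ}-2Q\big)\le E\,\frac{m-3Q}{2}.
$$
Take $\varphi=(E-1)^+$ in (2). As $f_n\ge m$ and $0\le b_n\le Q$ on $D$,
$$
\int_D m(E-1)\le\int_D E\,\frac{m-3Q}{2}+\int_D EQ=\int_D E\,\frac{m-Q}{2}.
$$
Rearranging gives (8). $\square$

Let $K\subset\Omega$ be compact. Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$. By (F), there is $m\in(0,1]$ with $f\ge m$ on $\operatorname{supp}\zeta$. For a small $a\in(0,\delta]$, independent of $n$, the lemma applies to
$$
\eta=\Phi(a)\,\zeta. \tag{9}
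$$
Then $w=a$ on $K$. We use (8) on $K\cap\{v_n<a\}$, where $h(v_n)\ge1\ge m$, and (4) on $\{a\le v_n<k\}$. For every $k>0$ this gives
$$
\int_{K\cap\{v_n<k\}}\frac{1+|\nabla u_n|^2}{Y(v_n)^2}\le\frac{3|\Omega|+k\|f\|_1}{Y(a)^2}. \tag{10}
$$

### Step 3. Passage to the limit

On $\{u=0\}$ we have $Y(v_n)\to0$ a.e. So (10) and Fatou's lemma show that $u>0$ a.e. By (7), it follows that
$$
b_n\to b:=g(x,u)|\nabla u|^2\quad\text{a.e.}
$$
By (4), (5) and Fatou's lemma, $b$ and $ub$ belong to $L^1(\Omega)$.

Fix $0\le\phi\in C_c^\infty(\Omega)$. Fatou's lemma in (2) gives
$$
\int A\nabla u\cdot\nabla\phi\le\int(f-b)\phi . \tag{11}
$$

For the reverse inequality, fix $k>0$, let $\theta_k(s)=(1-s/k)^+$, and put
$$
W_n=\frac{\theta_k(v_n)}{Y(v_n)},\qquad W=\frac{\theta_k(u)}{Y(u)},\qquad \psi=\phi\,Y(T_k(u)).
$$
Then $W_n\in H^1\cap L^\infty$ by (3), and $\psi\in H^1_0\cap L^\infty$ because $Y\in C^1([0,k])$. Since $\theta_k$ is nonincreasing and $Y'=hY$,
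$$
A_n\nabla u_n\cdot\nabla W_n\le-W_n\,h(v_n)A_n\nabla u_n\cdot\nabla u_n .
$$
So the choice $\varphi=\psi W_n$ in (2) gives
$$
\int W_nA_n\nabla u_n\cdot\nabla\psi\ \ge\ \int\psi W_n\big[f_n+h(v_n)A_n\nabla u_n\cdot\nabla u_n-b_n\big]. \tag{12}
$$
By (10), $W_nA_n\nabla u_n$ is bounded in $L^2(\operatorname{supp}\phi)$. By (7), it converges weakly there to $WA\nabla u$. The bracket in (12) is nonnegative by (3), so Fatou's lemma applies on the right. We obtain
$$
\int WA\nabla u\cdot\nabla\psi\ \ge\ \int\psi W\big[f+h(u)A\nabla u\cdot\nabla u-b\big], \tag{13}
$$
and the integrand on the left is in $L^1$.

Now
$$
\psi W=\theta_k(u)\phi,\qquad W\nabla\psi=\theta_k(u)\big(\nabla\phi+\phi\,h(u)\nabla u\big).
$$
Thus the term $\int\theta_k(u)\phi\,h(u)A\nabla u\cdot\nabla u$ occurs on both sides of (13). It is finite, because $WA\nabla u\cdot\nabla\psi$ and $\theta_k(u)A\nabla u\cdot\nabla\phi$ are integrable. Cancelling it leaves
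$$
\int\theta_k(u)\,A\nabla u\cdot\nabla\phi\ge\int\theta_k(u)(f-b)\phi .
$$
Let $k\to\infty$. By dominated convergence, equality holds in (11). Every function in $C_c^\infty(\Omega)$ is a difference of two nonnegative ones, so $u$ solves (1). This proves Theorem A. $\blacksquare$

## 3. Sharpness

*Proof of Theorem B.* Suppose that $u$ is a solution. The function $\Psi_j(s)=\int_0^s\min(j,\sqrt{h(t)})\,dt$ is Lipschitz and vanishes at $0$, so $\Psi_j(u)\in W^{1,1}_0(\Omega)$. By Poincaré's inequality,
$$
\int\Psi_j(u)\le C\int\sqrt{h(u)}\,|\nabla u|\le C|\Omega|^{1/2}\Big(\int g(x,u)|\nabla u|^2\Big)^{1/2}.
$$
The right side is finite and independent of $j$. But $u>0$ a.e., so $\Psi_j(u)\uparrow\infty$ a.e. This contradicts the monotone convergence theorem. $\blacksquare$

*Proof of Corollary C.* Part 1 follows from Theorems A and B with $h(s)=s^{-\gamma}$.

For part 2, put $b_n=|\nabla u_n|^2/(u_n+\frac1n)^\gamma$, which vanishes a.e. on $\{u_n=0\}$. Test with $T_k(u_n)$. Letting $k\to\infty$, or dividing by $k$ and letting $k\to0$, we get
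$$
\int|\nabla u_n|^2\le\int fu_n,\qquad \int b_n\le\int f. \tag{14}
$$
Let $\Lambda_n(s)=\int_0^s(t+\frac1n)^{-\gamma/2}dt$, so that $|\nabla\Lambda_n(u_n)|^2=b_n$. For $\varepsilon>0$, Poincaré's inequality gives
$$
\Lambda_n(\varepsilon)^2\,|\{u_n>\varepsilon\}|\le C\|f\|_1 .
$$
Since $\gamma\ge2$, we have $\Lambda_n(\varepsilon)\to\infty$. Hence $u_n\to0$ in measure.

By (14), $u_n$ is bounded in $H^1_0(\Omega)$, so $u_n\rightharpoonup0$ there. As $f\in H^{-1}(\Omega)$, (14) now gives strong convergence. Finally, $b_n=f+\Delta u_n\to f$ in distributions. Since $b_n$ is bounded in $L^1$, it also converges weakly-$*$ as measures. $\blacksquare$

## 4. Two complements

We return to the normalizations and notation of Section 2.

**Proposition D** ([1, Theorem 1.2]). *Assume (H), (F) and only $f\in L^1(\Omega)$. Then (1) has a solution that belongs to $W^{1,q}_0(\Omega)$ for every $1\le q<N/(N-1)$. If $g(x,s)\ge\mu>0$ for $s\ge s_0$, this solution has finite energy.*

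*Proof.* The construction of $u_n$, the relations (2)–(4) and Step 2 use only $f\in L^1$. We need substitutes for (5) and (6).

For small $\varepsilon>0$, test (2) with $1-(1+u_n)^{-\varepsilon}$, in the manner of Boccardo and Gallouët [5, 6]. This shows that $y_n=(1+u_n)^{(1-\varepsilon)/2}-1$ is bounded in $H^1_0(\Omega)$, hence in $L^{2N/(N-2)}(\Omega)$. We have
$$
|\nabla u_n|=\tfrac{2}{1-\varepsilon}(1+y_n)^{\frac{1+\varepsilon}{1-\varepsilon}}|\nabla y_n| .
$$
By Hölder's inequality, $u_n$ is bounded in $W_0^{1,q}$ for $\frac1q=\frac12+\frac{1+\varepsilon}{1-\varepsilon}\cdot\frac{N-2}{2N}$. Letting $\varepsilon\to0$ covers every $q<N/(N-1)$. Along a subsequence, $u_n\to u$ a.e. and weakly in these spaces. By (4), $T_k(u)\in H^1_0(\Omega)$.

Now put $z_n=u_n-T_k(u)$. By (4), $T_\sigma(z_n)=T_\sigma(T_{k+\sigma}(u_n)-T_k(u))$ is bounded in $H^1_0$. Its weak limit is $T_\sigma(u-T_k(u))$, whose gradient vanishes a.e. where $\nabla T_k(u)\ne0$. So (6) holds with $T_k(u)$ in place of $u$. It gives $\nabla u_n\to\nabla u$ in measure on $\{u<k\}$. As $k$ is arbitrary, (7) holds along a subsequence.

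Step 3, without the assertion $ub\in L^1$, now applies unchanged and shows that $u$ is a solution.

If $g\ge\mu$ for $s\ge s_0$, then (4) and Fatou's lemma give $\int|\nabla T_k(u)|^2\le(s_0+1/\mu)\|f\|_1$ for every $k$. Hence $u\in H^1_0(\Omega)$. $\square$

The pointwise lower bound was not used above. It also follows from Lemma 1, by Stampacchia's level set argument [13].

**Proposition E.** *For every compact $K\subset\Omega$ there is $c_K>0$ such that $v_n\ge c_K$ a.e. on $K$ for all $n$. Hence the solutions constructed above satisfy $u\ge c_K$ a.e. on $K$.*

*Proof.* Take $\eta$ as in (9) and $w=\Phi^{-1}(\eta)$. For $t\ge0$ put
$$
z=\eta-\Phi(T_\delta(v_n)),\qquad D_t=\{z>t\},\qquad y(t)=\int(z-t)^+ .
$$
The constants below do not depend on $n$, $t$ or $s$.

Apply Lemma 1 to $(\eta-t)^+$. The corresponding set $D$ is $D_t$. On it, the weight in (8) is at least $1$, and $|\nabla z|^2\le2(m+h(v_n)|\nabla u_n|^2)$. Thus $\int_{D_t}|\nabla z|^2\le4|D_t|$. The inequalities of Hölder and Sobolev give
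$$
y(t)\le C|D_t|^{1+1/N}.
$$
Since $y'(t)=-|D_t|$ a.e., we get $(y^{1/(N+1)})'\le-c<0$ as long as $y>0$. Therefore
$$
\operatorname{ess\,sup}z\le t+C|D_t|^{1/N}\qquad\text{for all }t\ge0. \tag{15}
$$

Take $t=\Phi(a)-\Phi(s)$, with $s>0$ so small that $t\ge\Phi(a/2)$. On $D_t\subset D_0$ we have $w>a/2$ and $v_n<s$. So (8), applied to $\eta$ itself, gives $|D_t|\le CY(s)^2\le Cs^{2N}$. By (15), a.e. on $K$,
$$
\Phi(v_n)\ge\Phi(a)-z\ge\Phi(s)-Cs^2\ge\sqrt s-Cs^2 .
$$
The right side is positive for a small fixed $s$. $\square$
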